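\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tO}{\widetilde{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\li}{\operatorname{li}}

\begin{document}

\title[Distinct exponents of Euler's function]{Distinct exponents of Euler's function: asymptotics and the Gaussian law}
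\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(n)$ count the distinct exponents in the prime factorization of $n$. Gabdullin and Iudelevich found the order of magnitude of the average of $h(\phi(n))$. We prove that
$$
\sum_{n\leq x}h(\phi(n))\sim \sqrt{2\pi}\,x\left(\frac{\log\log x}{\log\log\log x}\right)^{1/2},
$$
and give a refined main term for which a square-root error term is equivalent to the Riemann Hypothesis. We also find the variance of $h(\phi(n))$, and prove a local limit law and an Erd\H{o}s--Kac law with the optimal rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $h(n)$ denote the number of distinct exponents in the prime factorization of $n$, with $h(1)=0$. This function is bounded on average (Sanna \cite{Sanna}), so the main questions concern integers with many repeated prime factors. Erd\H{o}s \cite{Erd} proved that $h(n!)\asymp(n/\log n)^{1/2}$ and conjectured that the ratio of the two sides has a limit. A computation of Tao in the Cram\'er model, described and refined in \cite{GI}, predicts the limit $\sqrt{2\pi}$. For Euler's function, Gabdullin and Iudelevich \cite[Theorem 1.3]{GI} used Ford's Poisson model \cite{Ford1} to prove that
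\begin{equation}\label{GI}
\sum_{n\leq x}h(\phi(n))\asymp x\left(\frac{\log\log x}{\log\log\log x}\right)^{1/2}.
\end{equation}
We know of no sharper estimate. Our first theorem turns \eqref{GI} into an asymptotic formula. Throughout the paper we write
$$
L=\log\log x,\qquad \ell=\log L,\qquad U=(L/\ell)^{1/2},
$$
and we put
$$
\cM(L)=L\int_2^\infty\left(1-\exp\Big(-\frac{w^2}{L\log w}\Big)\right)\frac{dw}{w^2}.
$$

\begin{theorem}\label{th1}
Define $E(x)$ by $\sum_{n\leq x}h(\phi(n))=x\big(\cM(L)+E(x)\big)$.
\begin{itemize}
\item[(i)] We have $E(x)\ll L^{1/2}\exp\big(-c(\ell/\log\ell)^{1/3}\big)$ for an absolute $c>0$. Consequently, with $\gamma_0$ denoting Euler's constant,
$$
\sum_{n\leq x}h(\phi(n))=\sqrt{2\pi}\,xU\left(1-\frac{\log\ell-\gamma_0-\log8}{2\ell}+O\Big(\frac{\log^2\ell}{\ell^2}\Big)\right).
$$
\item[(ii)] Let $\Theta=1/2$ or $5/6\leq\Theta<1$. The bound $E(x)\ll_\e L^{\Theta/2+\e}$ holds for all $\e>0$ if and only if $\zeta(s)$ has no zeros with $\Re s>\Theta$.
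\end{itemize}
\end{theorem}

Thus the Riemann Hypothesis is equivalent to $E(x)\ll_\e L^{1/4+\e}$. The zero-free half-plane $\Re s>7/8$ announced in \cite{OAI} gives $E(x)\ll_\e L^{7/16+\e}$, and \cite[\S6.2]{YGuo} reports that a proof of the Riemann Hypothesis has been announced too. We have not checked these claims, and none of our proofs depends on them. We do not prove that the exponent $1/4$ is best possible.

The leading constant is the one predicted for factorials, but our method does not settle Erd\H{o}s' conjecture. That problem concerns primes in intervals of logarithmic length. Here the randomness of $n$ spreads each exponent over many values, so much longer intervals suffice.

We next consider the distribution of $h(\phi(n))$. Gaussian laws are known for $\omega(\phi(n))$ (Erd\H{o}s and Pomerance \cite{EP}), for the logarithm of the number of subgroups of $(\mathbb Z/n\mathbb Z)^\times$ (Martin and Troupe \cite{MT}), and for counts of Sylow subgroups of given type (Guo \cite{AGuo}). Each of these statistics is a sum of contributions from individual primes $q\mid\phi(n)$. The function $h$ records coincidences between different primes, and it is remarked in \cite{GI} that results of Erd\H{o}s--Kac type cannot be applied to it. Nevertheless the Gaussian law holds, even locally. Let $\mu_x$ and $\sigma_x^2$ be the mean and the variance of $h(\phi(n))$ over $n\leq x$, and let $\Phi$ be the standard normal distribution function.

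\begin{theorem}\label{th2}
We have
\begin{equation}\label{var}
\sigma_x^2=\Big(\frac32-\sqrt2\Big)\sqrt\pi\,U\left(1+O\Big(\frac{\log\ell}{\ell}\Big)\right).
\end{equation}
Uniformly for integers $k=\mu_x+u\sigma_x$ with $|u|\leq\sigma_x^{1/3}$,
\begin{equation}\label{llt}
\#\{n\leq x:h(\phi(n))=k\}=\frac{xe^{-u^2/2}}{\sqrt{2\pi}\,\sigma_x}\left(1+O\Big(\frac{1+|u|^3}{\sigma_x}\Big)\right).
\end{equation}
Moreover,
\begin{equation}\label{BE}
\sup_{u\in\mathbb R}\Big|\frac1x\#\{n\leq x:h(\phi(n))\leq\mu_x+u\sigma_x\}-\Phi(u)\Big|\asymp\frac1{\sigma_x},
\end{equation}
and for each fixed $j$ the $j$-th moment of $(h(\phi(n))-\mu_x)/\sigma_x$ equals the $j$-th standard normal moment plus $O_j(1/\sigma_x)$.
\end{theorem}

In particular, $h(\phi(n))$ has normal order $(2\pi\log_2n/\log_3n)^{1/2}$. The proof also gives the center explicitly. With $\theta_q=q/(q-1)^2$ and $P_k(\nu)=e^{-\nu}\nu^k/k!$, we have
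\begin{equation}\label{center}
\mu_x=\sum_{k\geq1}\Big(1-\prod_q\big(1-P_k(L\theta_q)\big)\Big)+O(1).
\end{equation}

As in \cite{GI}, we compare the exponents of $\phi(n)$ with Poisson variables. To remove their dependence, we first condition on the approximate sizes of the large prime factors of $n$, and then apply Ford's model for shifted primes \cite{Ford2}. This leads to an urn problem in which the balls have different distributions; for identically distributed balls, local limit laws are given by Hwang and Janson \cite{HJ}. We derive the Gaussian law from a zero-free region for a generating function, following the principle of \cite{LPRS}.

\medskip

\textbf{Notation.} The number $x$ is large, $p$ and $q$ are primes, $v_q(m)$ is the exponent of $q$ in $m$, and $\log_k$ is the $k$-fold logarithm. The symbols $\P_x$ and $\E_x$ refer to a uniformly random integer $n\leq x$, and $d_{TV}$ is the total variation distance. The letter $c$ denotes positive absolute constants which may change from line to line. Both $A\lesssim B$ and $A=\tO(B)$ mean that $A\ll\ell^CB$ with an absolute $C$. A quantity is \emph{negligible} if it is $O_A(L^{-A})$ for every $A$. Nontrivial zeros of $\zeta$ are written $\rho=\beta+i\gamma$.

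\section{A random model for $h(\phi(n))$}\label{sec2}

The heuristic is as follows. The exponent $v_q(\phi(n))$ is roughly $\Pois(L/q)$. Regard $q$ as a ball thrown into the urn labelled by this exponent. Urn $k$ then receives on average about
\begin{equation}\label{f}
f(k)=\frac{L}{k^2\log(L/k)}
\end{equation}
balls, and it should be empty with probability about $e^{-f(k)}$. The substitution $u=L/w$ gives $\cM(L)=\int_0^{L/2}(1-e^{-f(u)})\,du$, which explains the main term.

We fix the parameters
$$
T=U^{1/3}\leq L^{1/6},\qquad K=\lfloor4L^{2/5}\rfloor,\qquad Q=e^{2T},\qquad \cP=\{q\leq L^{3/5}\}.
$$
For a vector $\mathbf v=(v_q)$ of non-negative integers, put
$$
D(\mathbf v)=K+\#\{k>K: v_q=k\text{ for some }q\in\cP\}.
$$
Changing one coordinate of $\mathbf v$ changes $D$ by at most $1$.

We use some standard estimates. For $Z=\Pois(\nu)$, $k\geq1$ and $a>0$,
\begin{gather}
P_k(\nu)\leq k^{-1/2},\qquad \P(|Z-\nu|\geq a)\leq2e^{-a^2/(2\nu+2a)},\label{P1}\\
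d_{TV}(Z,Z+1)\ll\nu^{-1/2},\qquad d_{TV}(Z,\Pois(\nu+a))\ll a\nu^{-1/2}.\label{P2}
\end{gather}
By the Brun--Titchmarsh inequality, uniformly for $d\geq1$ and $z\geq100$,
\begin{equation}\label{BT}
\sum_{p\leq z,\ d\mid p-1}\frac1p\ll\frac{\log_2z}{\phi(d)}.
\end{equation}
We also need the crude bound
\begin{equation}\label{crude}
\E_x\,h(\phi(n))^j\ll_jL^{4j},
\end{equation}
which is proved like \cite[Lemma 4.1]{GI}. With $k=\lceil L^2\rceil$, the probability that $\omega(n)\geq k$, or that $\omega(p-1)\geq k$ for some $p\mid n$, is $\ll(\log x)(L+O(1))^k/k!\ll e^{-L^2}$. Outside this event $h(\phi(n))\leq\omega(\phi(n))\leq2L^4$, and on it $h(\phi(n))\leq2e^L$.

Let $W_q$ be independent random variables with $\P(W_q=j)=q^{-j}$ for $j\geq1$ and $\P(W_q=0)=1-1/(q-1)$. Note that $\E W_q=\theta_q$. The following is an unconditional case of \cite[Theorem 1]{Ford2}.

\begin{theorem}[Ford]\label{ford}
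Let $2\leq z\leq t$, $t\geq3$, and let $p$ be a uniformly random odd prime up to $t$. For each fixed $A>0$,
$$
d_{TV}\big((v_q(p-1))_{q\leq z},(W_q)_{q\leq z}\big)\ll_Ae^{-\log t/\log z}+(\log t)^{-A}.
$$
\end{theorem}

Call a pair $(N,\bb)$ \emph{admissible} if $N$ is an integer, $\bb=(b_q)_{q\leq Q}$ is a vector of non-negative integers, and
$$
|N-L|\leq3(LT)^{1/2},\qquad\sum_{q\leq Q}b_q\leq L^{1/5}.
$$
For such a pair let $\bX=(X_q)_{q\leq Q}$ have independent coordinates $X_q=b_q+S_q$, where $S_q$ is a sum of $N$ independent copies of $W_q$. Since $\E e^{sW_q}\leq\exp(s\theta_q+O(s^2/q))$ for $|s|\leq1/2$, we have
\begin{equation}\label{tail}
\P(|S_q-N\theta_q|\geq a)\leq2\exp\big(-c\min\{a^2q/L,\,a\}\big).
\end{equation}

\begin{lem}\label{fill}
For an admissible pair, the following holds with probability $1-O(e^{-T})$: we have $X_q\leq K$ for all $L^{3/5}<q\leq Q$, and each of $1,\ldots,K$ occurs among the $X_q$, $q\leq Q$.
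\end{lem}

\begin{proof}
The first claim follows from \eqref{tail} with $a=L^{2/5}$ and the union bound.

Let $1\leq k\leq K$ and $z=N/k$. Then $z/\sqrt k\gg z^{2/3}$. By Ingham's theorem \cite{Ing}, the prime number theorem holds in intervals $(z,z+w]$ with $z^{5/8+\e}\leq w\leq z$. So $(z,z+z/\sqrt k]$ contains $\gg Lk^{-3/2}/\ell\gg L^{2/5}/\ell$ primes $q$, and all but at most $L^{1/5}$ of them have $b_q=0$. For such $q$, using $k^2\leq N\leq q^2$, we get
$$
\P(X_q=k)\geq\binom Nkq^{-k}\Big(1-\frac1{q-1}\Big)^N\gg P_k(N/q)\gg k^{-1/2}.
$$
Hence $\sum_q\P(X_q=k)\gg L^{1/5}/\ell$, and the value $k$ is missed with probability at most $\exp(-cL^{1/5}/\ell)$.
\end{proof}

\begin{lem}\label{model}
There is a random admissible pair $(N,\bb)$ with $\E|N-L|\ll L^{1/2}$ such that, if $Y$ is distributed as $D(\bX)$ conditionally on $(N,\bb)$, then
$$
d_{TV}\big(h(\phi(n)),Y\big)\ll e^{-T}.
$$
\end{lem}

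\begin{proof}
Put $y=\exp(e^T)$ and $\delta=e^{-2T}$, and cut $(y,\infty)$ into consecutive intervals of the form $(t,(1+\delta)t]$. A \emph{box} is the set of all products $n_0p_1\cdots p_N$, where $n_0$ is a fixed integer with no prime factor above $y$, and $p_1,\ldots,p_N$ run over the primes of $N$ fixed distinct intervals. Different boxes are disjoint. We attach to a box the pair $(N,\bb)$ with $b_q=v_q(\phi(n_0))$, and call the box \emph{good} if it lies in $[1,x]$ and this pair is admissible. We first show that all but $O(xe^{-T})$ integers $n\leq x$ lie in good boxes.

If $n$ lies in no box, then $pp'\mid n$ for some $y<p\leq p'\leq(1+\delta)p$. This has probability $O(L\delta)$.

Next let $n_0$ be the largest divisor of $n$ composed of primes up to $y$, and let $B(n)=\sum_{q\leq Q}v_q(\phi(n_0))$. This function is additive, and $B(p^{j-1})\leq B(p^j)\leq B(p)+j-1$. Put $r=e^{1/\ell}$. Then $r^{B(n)}=\sum_{d\mid n}g(d)$ with a multiplicative $g\geq0$, where $g(p^j)\leq r^{B(p)+j-1}$ for $p\leq y$ and $g(p^j)=0$ for $p>y$. Therefore
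$$
\E_x\,r^{B(n)}\leq\sum_d\frac{g(d)}d\leq\exp\Big(O\Big(\sum_{p\leq y}\frac{r^{B(p)}}p\Big)\Big).
$$
Expanding $r^{B(p)}$ similarly as a sum over $d\mid p-1$ and using \eqref{BT}, we get
$$
\sum_{p\leq y}\frac{r^{B(p)}}p\ll T\prod_{q\leq Q}\Big(1+\sum_{j\geq1}\frac{r^j-r^{j-1}}{\phi(q^j)}\Big)\ll T,
$$
since $\log_2Q\leq\ell$. Thus $\P_x(B(n)>L^{1/5})\leq\exp(O(T)-L^{1/5}/\ell)\ll e^{-T}$.

Every odd prime factor of $n_0$ contributes to $v_2(\phi(n_0))$, so $N=\omega(n)-\omega(n_0)$ differs from $\omega(n)$ by at most $B(n)+1$. We have $\E_xz^{\omega(n)}\ll e^{(z-1)L}$ for $1/2\leq z\leq2$ (see \cite[Theorem 01]{HT}). Taking $z=\exp(\pm2\sqrt{T/L})$ gives
$$
\P_x\big(|\omega(n)-L|>2(LT)^{1/2}\big)\ll e^{-T}.
$$
Finally, if the box of $n\leq x$ has $N\leq2L$ and is not contained in $[1,x]$, then $n>x(1+\delta)^{-2L}$. This has probability $O(L\delta)$, and our claim is proved.

Let $(N,\bb)$ be the pair attached to a uniformly random element $n$ of the union of the good boxes. Tur\'an's inequality gives $\E|N-L|\ll L^{1/2}$. Given the box, the primes $p_i$ are independent and uniform in their intervals, and
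$$
v_q(\phi(n))=b_q+\sum_{i\leq N}v_q(p_i-1)\qquad(q\leq Q).
$$
For $t\geq y$, $z=Q$ and $A=4$, the bound in Theorem \ref{ford} is $O(e^{-4T})$. The interval $(t,(1+\delta)t]$ contains $\gg\delta\pi(t)$ primes, because $\delta\geq(\log t)^{-2}$. Applying the theorem at both endpoints and subtracting, we see that each vector $(v_q(p_i-1))_{q\leq Q}$ is at distance $O(e^{-2T})$ from $(W_q)_{q\leq Q}$. Hence, given the box, $(v_q(\phi(n)))_{q\leq Q}$ is at distance $O(Le^{-2T})$ from $\bX$.

It remains to treat $q>Q$. If $q^2\mid\phi(n)$, then $n$ is divisible by $q^2$, or by a prime $p\equiv1\pmod{q^2}$, or by two primes congruent to $1$ modulo $q$. By \eqref{BT}, this happens for some $q>Q$ with probability $O(L^2/Q)$. Otherwise the primes $q>Q$ can only supply the exponent $1$, and Lemma \ref{fill} completes the proof.
\end{proof}

\section{Mean and variance in the Poisson model}\label{sec3}

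For $L/2\leq t\leq2L$ let $\bZ(t)=(Z_q)_{q\in\cP}$ consist of independent Poisson variables with parameters $\nu_q=t\theta_q$. Put
$$
m(t)=\E D(\bZ(t)),\qquad V(t)=\Var D(\bZ(t)),
$$
and
$$
p_{qk}=P_k(\nu_q),\qquad\lambda_k=\sum_qp_{qk},\qquad R_k=\prod_q(1-p_{qk}),
$$
where $q$ runs over $\cP$. Then $m(t)=K+\sum_{k>K}(1-R_k)$. By \eqref{P1}, the primes with $\nu_q\leq u/2$ contribute negligibly to the next sum, so Chebyshev's bound gives
\begin{equation}\label{large}
\sum_{k>u}\lambda_k\ll\frac L{u\ell}\qquad(K\leq u\leq L^{3/4}).
\end{equation}
Taking $u=U$ shows that $m(t)\ll U$.

\subsection{Dependence on the number of prime factors}
The number $N$ varies by about $L^{1/2}$. The next lemma shows that this has little effect.

\begin{lem}\label{deriv}
We have $m'(t)\ll L^{-1/2}$ and $V'(t)\ll(U/L)^{1/2}$.
\end{lem}

\begin{proof}
All sums over $k$ in this proof are over $k>K$. Let $R_k^{(q)}\leq e^{1-\lambda_k}$ be the product $R_k$ with the factor at $q$ omitted, and put
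$$
d_{qk}=p_{q,k+1}-p_{qk}=p_{qk}\frac{\nu_q-k-1}{k+1}.
$$
Then $t\,dp_{qk}/dt=(k-\nu_q)p_{qk}=-p_{qk}-(k+1)d_{qk}$, whence
$$
tm'(t)=-\sum_k\sum_qp_{qk}R_k^{(q)}-\sum_k(k+1)\sum_qd_{qk}R_k^{(q)}.
$$
The first double sum is at most $\sum_k(1-R_k)\ll U$. For the second, apply Taylor's formula on $[0,1]$ to $s\mapsto\prod_q(1-p_{qk}-sd_{qk})$, whose second derivative is at most $(\sum_q|d_{qk}|)^2e^{2-(1-s)\lambda_k}$ in absolute value. This gives
$$
-\sum_qd_{qk}R_k^{(q)}=R_{k+1}-R_k+O\Big((1+\lambda_k)^{-2}\Big(\sum_q|d_{qk}|\Big)^2\Big).
$$
By partial summation, $0\leq\sum_k(k+1)(R_{k+1}-R_k)\leq m(t)+1$. The Cauchy--Schwarz inequality now yields
$$
tm'(t)\ll U+\Sigma_1,\qquad\Sigma_1=\sum_k\sum_q\frac{p_{qk}}{1+\lambda_k}\cdot\frac{(k+1-\nu_q)^2}{k+1}.
$$

For the variance, fix $q$. Let $D_q$ be the value of $D$ when $Z_q$ is omitted, and let $\mathcal E_k$ be the event that no other coordinate equals $k$. Then $D=D_q+\chi$ with $\chi\in\{0,1\}$ and $\E\chi=\sum_kp_{qk}R_k^{(q)}$, and
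$$
V(t)=\Var D_q+\E\chi\,(1-\E\chi)+2\sum_kp_{qk}\Cov(D_q,\1_{\mathcal E_k}).
$$
Conditioning on $\mathcal E_k$ preserves independence and moves the law of each other coordinate $Z_{q'}$ by $p_{q'k}$ in total variation. Hence $|\Cov(D_q,\1_{\mathcal E_k})|\leq\lambda_kR_k^{(q)}$. Differentiating in $\nu_q$ and summing over $q$, we get
$$
tV'(t)\ll\Sigma_2=\sum_k\sum_q\frac{p_{qk}}{1+\lambda_k}|k-\nu_q|.
$$

For $Z=\Pois(\nu)$ one has $\E\frac{(Z+1-\nu)^2}{Z+1}=1-\nu e^{-\nu}$ and $\E|Z-\nu|\leq\nu^{1/2}$. So the primes $q\leq L^{1/2}\ell$ contribute $O(L^{1/2})$ to $\Sigma_1$ and $O(L^{3/4}\ell^{-1/2})$ to $\Sigma_2$. For the other $q\in\cP$ we have $L^{2/5}\ll\nu_q\ll L^{1/2}/\ell$, and by \eqref{P1} the terms with $|k-\nu_q|>10(\nu_q\ell)^{1/2}$ contribute $O(1)$. In the remaining terms,
$$
k\ll L^{1/2}/\ell,\qquad\frac{(k+1-\nu_q)^2}{k+1}\ll\ell,\qquad|k-\nu_q|\ll L^{1/4}.
$$
Since $\sum_qp_{qk}/(1+\lambda_k)\leq1$, they contribute $O(L^{1/2})$ to $\Sigma_1$ and $O(L^{3/4}/\ell)$ to $\Sigma_2$. The lemma follows.
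\end{proof}

\subsection{The expected number of balls in an urn}
For the rest of this section $t=L$. With $f$ as in \eqref{f}, put
$$
\cK=(K,L^{3/4}]\cap\mathbb Z,\qquad E_k=\lambda_k-f(k),\qquad\mathcal S=\sum_{k\in\cK}\frac{E_k^2}{(1+f(k))^2}.
$$
We bound $\mathcal S$ by the classical mean square method for primes in short intervals (compare \cite{SV}). By the theorems of Ingham and Huxley \cite[Theorem 11.1]{Ivic}, for $1/2\leq\alpha\leq1$ and $H\geq2$ the number of zeros with $\beta\geq\alpha$ and $|\gamma|\leq H$ is
\begin{equation}\label{dens}
\ll H^{a(\alpha)}\log^{44}H,\qquad a(\alpha)=\frac{3(1-\alpha)}{\max\{2-\alpha,\,3\alpha-1\}}.
\end{equation}

\begin{lem}\label{square}
Let $\Theta\in\{1/2\}\cup[5/6,1]$, possibly depending on $L$, and suppose that $\beta\leq\Theta$ for all zeros with $|\gamma|\leq L$. Then $\mathcal S\lesssim L^{\Theta/2}$.
\end{lem}

\begin{proof}
Consider $k\in(J,2J]$, where $K\leq J\leq L^{3/4}$. Put
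$$
X=L/J,\qquad\eta=\ell J^{-1/2},\qquad g_k(w)=P_k(L/w),\qquad\Delta(w)=\pi(w)-\li w.
$$
The function $g_k$ is unimodal and at most $J^{-1/2}$. It is negligible outside the interval $I_k=[L/k-\eta X,L/k+\eta X]\subset[X/4,2X]$, and $g_k'\ll\ell/X$ on $I_k$. We have $\lambda_k=\sum_qg_k(1/\theta_q)$. Since $1/\theta_q=q+O(1)$, the counting function of these numbers is $\pi(w)+O(1)$ for $w\leq2X$. So, for any $w'\in I_k$,
$$
\lambda_k=\int_{I_k}\frac{g_k(w)}{\log w}\,dw-\int_{I_k}g_k'(w)\big(\Delta(w)-\Delta(w')\big)dw+O(J^{-1/2}).
$$
The substitution $u=L/w$ and the identity $\int_0^\infty P_k(u)\,du=1$ show that the first integral is $f(k)(1+O(\eta))$. Averaging over $w'$ and applying the Cauchy--Schwarz inequality, we obtain
$$
E_k^2\lesssim\frac{(1+f(J))^2}J+\frac1{X^2}\iint_{I_k^2}|\Delta(w)-\Delta(w')|^2\,dw\,dw'.
$$
Each point lies in $O(\eta J)$ of the intervals $I_k$. Therefore
\begin{equation}\label{block}
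\sum_{J<k\leq2J}E_k^2\lesssim(1+f(J))^2+\mathcal B,
\end{equation}
where
$$
\mathcal B=\sup_{0\leq\delta\leq8\eta}\frac1X\int_{X/4}^{2X}|\Delta(w+\delta w)-\Delta(w)|^2\,dw.
$$

By partial summation and Minkowski's inequality, to bound $\mathcal B$ we may replace $\Delta(w)$ by $\vartheta(w)-w$, where $\vartheta(w)=\sum_{p\leq w}\log p$. The truncated explicit formula \cite[Theorem 12.5]{MV}, with prime powers estimated trivially, gives
$$
\vartheta(w+\delta w)-\vartheta(w)-\delta w=-\sum_{|\gamma|\leq L}\frac{(1+\delta)^\rho-1}\rho\,w^\rho+\tO(1+\eta X^{1/2}).
$$
The coefficients are $O(\min\{\eta,1/|\gamma|\})$. Expand the square, and use
$$
\frac1X\int_{X/4}^{2X}w^{\rho+\overline{\rho'}}dw\ll\frac{X^{\beta+\beta'}}{1+|\gamma-\gamma'|},\qquad\sum_{|\gamma'|\leq L}\frac1{1+|\gamma-\gamma'|}\ll\ell^2.
$$
Since $X/J\lesssim f(J)$, we find
$$
\mathcal B\lesssim1+f(J)+\sum_{|\gamma|\leq L}X^{2\beta}\min\{J^{-1},\gamma^{-2}\}.
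$$
Split $\gamma$ dyadically and $\beta$ into intervals of length $1/\ell$. As $a(\alpha)\leq1$, the bound \eqref{dens} shows that the last sum is $\lesssim\max_{1/2\leq\alpha\leq\Theta}X^{2\alpha}J^{a(\alpha)/2-1}$. By \eqref{block}, the range $(J,2J]$ therefore contributes to $\mathcal S$ an amount
$$
\lesssim1+\max_{1/2\leq\alpha\leq\Theta}\min\{1,J^4/L^2\}\,L^{2\alpha}J^{a(\alpha)/2-2\alpha-1}.
$$
The last exponent of $J$ lies in $[-3,0)$, so the expression is largest at $J=L^{1/2}$, where it equals $L^{\alpha-1/2+a(\alpha)/4}$. This increases with $\alpha$, because $a$ is continuous and $a'>-4$ on both of its pieces. Finally, $a(\Theta)\leq2(1-\Theta)$ for the allowed $\Theta$, so the exponent is at most $\Theta/2$.
\end{proof}

By the Vinogradov--Korobov zero-free region \cite[Theorem 6.1]{Ivic}, we may always take
\begin{equation}\label{VK}
\Theta=1-c\,\ell^{-2/3}(\log\ell)^{-1/3}.
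\end{equation}
Put $\cK_0=[U\ell^{-2},U\ell^2]\cap\mathbb Z$. On this set $f(k)=(2U^2/k^2)(1+O(\log\ell/\ell))$. So Lemma \ref{square} and the Cauchy--Schwarz inequality give, for every $A$,
\begin{equation}\label{L1}
\sum_{k\in\cK_0}|E_k|\ll_AU\ell^{-A}.
\end{equation}

\subsection{Evaluating the mean and the variance}
Define
$$
\Lambda(L)=\sum_q\exp\Big(-\frac{q^2}{L\log q}\Big)-\int_2^\infty\exp\Big(-\frac{w^2}{L\log w}\Big)\frac{dw}{\log w},
$$
where this sum is over all primes.

\begin{lem}\label{mean}
We have $m(L)=\cM(L)+\Lambda(L)-\mathcal R+\tO(L^{1/4})$, where $0\leq\mathcal R\ll\mathcal S$.
\end{lem}

\begin{proof}
For $k>K$,
$$
0\leq e^{-\lambda_k}-R_k\leq e^{-\lambda_k}\sum_qp_{qk}^2\leq k^{-1/2}\min\{1,\lambda_k\}.
$$
Using \eqref{large} with $u=L^{1/2}$ and $u=L^{3/4}$, we deduce that
$$
m(L)=K+\sum_{k\in\cK}(1-e^{-\lambda_k})+O(L^{1/4}).
$$
By Taylor's formula,
$$
1-e^{-\lambda_k}=\big(1-e^{-f(k)}\big)-f(k)e^{-f(k)}+\lambda_ke^{-f(k)}-r_k,
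$$
where
$$
0\leq r_k=E_k^2\int_0^1(1-s)e^{-(1-s)f(k)-s\lambda_k}ds\ll\frac{E_k^2}{(1+f(k))^2}.
$$
Put $\mathcal R=\sum_{k\in\cK}r_k$. The function $f$ decreases on $(0,L/2]$, and satisfies $f(K)\gg L^{1/5}/\ell$ and $\int_{L^{3/4}}^{L/2}f(u)\,du\ll L^{1/4}$. Hence, up to $O(L^{1/4})$, the sum $K+\sum_{\cK}(1-e^{-f(k)})$ equals $\cM(L)$, and $\sum_{\cK}f(k)e^{-f(k)}$ equals $\int_0^{L/2}f(u)e^{-f(u)}du$. The latter is the integral in $\Lambda(L)$.

It remains to compare
$$
\sum_{k\in\cK}\lambda_ke^{-f(k)}=\sum_{q\in\cP}\E\big(e^{-f(Z_q)}\1_{Z_q\in\cK}\big)
$$
with the sum in $\Lambda(L)$, whose terms are $e^{-f(L/q)}$. In both sums, the primes $q\leq3L^{1/4}$ contribute $O(L^{1/4})$, and the primes $q>L^{1/2}\ell^2$ contribute negligibly. For the other $q$, outside an event of negligible probability, $Z_q\in\cK$ and $Z_q=(L/q)(1+\tO(L^{-1/4}))$. Since $u\frac d{du}e^{-f(u)}\ll1$ for $u\leq L^{3/4}$, the corresponding terms differ by $\tO(L^{-1/4})$. There are $\tO(L^{1/2})$ of them.
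\end{proof}

\begin{lem}\label{variance}
We have $V(L)=(3/2-\sqrt2)\sqrt\pi\,U\big(1+O(\log\ell/\ell)\big)$.
\end{lem}

\begin{proof}
Let $A_k$ be the indicator of the event that some $Z_q$ equals $k$. For $j\neq k$,
\begin{equation}\label{cov}
\Cov(A_j,A_k)=R_jR_k\bigg(\prod_q\Big(1-\frac{p_{qj}p_{qk}}{(1-p_{qj})(1-p_{qk})}\Big)-1\bigg)\leq0.
\end{equation}
So the variance of $\sum_{k>K,\,k\notin\cK_0}A_k$ is at most its mean, which is $O(U\ell^{-2})$ by \eqref{large}. By Minkowski's inequality, it suffices to prove the stated formula for $V_0=\Var\sum_{k\in\cK_0}A_k$.

Let $j,k\in\cK_0$ and put $c_{jk}=\sum_qp_{qj}p_{qk}$. We have $p_{qk}\lesssim L^{-1/4}$, and $p_{qk}$ is negligible except for $\tO(L^{1/4})$ primes $q$. Hence $\lambda_k\lesssim1$ and $\sum_jc_{jk}\leq\lambda_k$, while $c_{jk}\lesssim L^{-1/4}$ and $R_k=e^{-\lambda_k}(1+\tO(L^{-1/4}))$. Now \eqref{cov} gives
$$
V_0=\sum_{k\in\cK_0}(e^{-\lambda_k}-e^{-2\lambda_k})-\sum_{j,k\in\cK_0}c_{jk}e^{-\lambda_j-\lambda_k}+\tO(L^{1/4}).
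$$
By \eqref{L1}, we may replace $\lambda_j,\lambda_k$ by $f(j),f(k)$ at a cost of $O(U/\ell)$. The number $c_{jk}$ is negligible unless $|j-k|\leq\ell\sqrt k$, and in that case $e^{-f(j)}=e^{-f(k)}+\tO(L^{-1/4})$. Also, $\sum_{j\in\cK_0}c_{jk}$ differs negligibly from $\lambda_k$, except for $\tO(L^{1/4})$ values of $k$ near the ends of $\cK_0$. Using \eqref{L1} once more, we get
$$
V_0=\sum_{k\in\cK_0}F(f(k))+O(U/\ell),\qquad F(w)=e^{-w}-(1+w)e^{-2w}.
$$
Both $F(w)$ and $wF'(w)$ are $O(\min\{1,w\})$. So, up to $O(U\log\ell/\ell)$, the last sum equals
$$
\int_0^\infty F\Big(\frac{2U^2}{u^2}\Big)du=\frac U{\sqrt2}\int_0^\infty\frac{F(w)}{w^{3/2}}\,dw=\frac U{\sqrt2}\Big(2\sqrt\pi(\sqrt2-1)-\sqrt{\pi/2}\Big).
$$
This is $(3/2-\sqrt2)\sqrt\pi\,U$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}

\subsection{A fixed admissible pair}
In this subsection $(N,\bb)$ is a fixed admissible pair, $Y=D(\bX)$, and
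$$
\xi=1+|N-L|L^{-1/2}\ll T^{1/2}=U^{1/6}.
$$

\begin{lem}\label{compare}
For $q\in\cP$,
\begin{equation}\label{tv}
d_{TV}\big(X_q,\Pois(N\theta_q)\big)\ll q^{-1}+b_qL^{-1/5}.
\end{equation}
Moreover, $\E Y=m(L)+O(\xi)$ and $\Var Y=V(L)+O(\xi U^{1/2})$.
\end{lem}

\begin{proof}
We use the Stein--Chen method. Put $\nu=N\theta_q$. For any set $\mathcal A$ there is a bounded function $g$ with
$$
\nu g(j+1)-jg(j)=\1_{\mathcal A}(j)-\P(\Pois(\nu)\in\mathcal A)
$$
and $|g(j+1)-g(j)|\leq1/\nu$ for $j\geq1$; see \cite[Lemma 1.1.1]{BHJ}. Write $S_q=S+W$, where $W$ is the last summand. Then $\E(\nu g(S_q+1)-S_qg(S_q))$ equals
$$
N\,\E\Big(\theta_q\big(g(S+W+1)-g(S+1)\big)-W\big(g(S+W)-g(S+1)\big)\Big).
$$
This is at most $(N/\nu)(\theta_q^2+\E W(W-1))\ll1/q$ in absolute value. By \eqref{P2}, the shift by $b_q$ costs $O(b_qL^{-1/5})$. This proves \eqref{tv}.

Couple $X_q$ optimally with the coordinate $Z_q$ of $\bZ(N)$, independently for different $q$. The sum of the bounds \eqref{tv} over $L^{1/8}<q\leq L^{3/5}$ is $O(1)$. So the number of such $q$ with $X_q\neq Z_q$ has bounded second moment.

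Outside an event of negligible probability, all $X_q$ and $Z_q$ lie within $2L^{3/5}$ of $N\theta_q$, by \eqref{P1} and \eqref{tail}. For $q\leq L^{1/8}$, the number $N\theta_q$ is at distance $\gg L/q^2\geq L^{3/4}$ from $K$ and from every other $N\theta_{q'}$. Each such $q$ then contributes exactly $1$ to both $D(\bX)$ and $D(\bZ(N))$.

As $D\leq L$ always, we conclude that $\E|D(\bX)-D(\bZ(N))|^2\ll1$. The means and the standard deviations of these two variables thus differ by $O(1)$. Lemmas \ref{deriv} and \ref{variance} finish the proof.
\end{proof}

In particular, $\E Y\ll U$ and $\Var Y\asymp U$. The next lemma is an application of the half-plane method for polynomials; see \cite{Wagner,BCR} for closely related arguments about subgraphs and edge covers.

\begin{lem}\label{zeros}
The polynomial $\E z^Y$ has no zeros with $\Re z>1/2$. For complex $s$ with $|s|\leq1/10$,
\begin{equation}\label{mgf}
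\E e^{sY}=\exp\Big(s\,\E Y+\frac{s^2}2\Var Y+O(U|s|^3)\Big).
\end{equation}
\end{lem}

\begin{proof}
The number $Y+1$ counts the distinct values in a finite family of independent variables, namely the $X_q$ with $q\in\cP$ and the constants $0,1,\ldots,K$. Denote these by $\chi_1,\ldots,\chi_r$. By truncation and Hurwitz's theorem, we may assume that they take values in $\{0,\ldots,M\}$.

Fix $z$ with $\Re z>1/2$, so that $|1-z|<|z|$. The function $F(w)=1-z+ze^w$ has $F(0)=1$ and $F^{(j)}(0)=z$ for $j\geq1$. Hence $\E z^{Y+1}=G(\mathbf0)$, where
$$
G(\mathbf w)=\partial_1\cdots\partial_r\prod_{k=0}^MF(w_k),\qquad\partial_i=\sum_k\P(\chi_i=k)\frac\partial{\partial w_k}.
$$
Choose $\e>0$ with $|1-z|<(1-\e)|z|$, and let $\Omega=\{\mathbf w:\Re w_k>-\e\text{ for all }k\}$.

Suppose that a polynomial $H$ has no zeros in $\Omega$. Factoring it in the variable $w_k$ shows that $H^{-1}\partial H/\partial w_k$ has non-negative real part on $\Omega$. The same is then true of $\partial_iH/H$. By the open mapping theorem, $\partial_iH$ either has no zeros in $\Omega$ or vanishes identically.

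The polynomials $1-z+z(1+w/j)^j$ have no zeros with $\Re w>-\e$, and they converge locally uniformly to $F$. By Hurwitz's theorem, $G$ either has no zeros in $\Omega$ or vanishes identically. But $G$ is a linear combination of exponentials in which $e^{w_0+\cdots+w_M}$ has coefficient $z^{M+1}\neq0$. So $G(\mathbf0)\neq0$.

We may now write $\E z^Y=\prod_i(1+a_i(z-1))$ with $\Re(1/a_i)\geq1/2$ and $\sum_ia_i=\E Y$. Then $|a_i|^2\leq2\Re a_i$, so $|a_i|\leq2$ and $\sum_i|a_i|^2\leq2\,\E Y$. For $|s|\leq1/5$ we have $|e^s-1|\leq1/4$. On this disc $\log\E e^{sY}$ is therefore holomorphic, and it equals $(e^s-1)\E Y+O(\sum_i|a_i|^2)=O(U)$. Cauchy's estimates give \eqref{mgf}.
\end{proof}

\begin{lem}\label{minor}
For $-\pi\leq b\leq\pi$ we have $\E e^{ibY}\ll e^{-cUb^2}+e^{-T}$.
\end{lem}

\begin{proof}
Group the urns into blocks $\{2j,2j+1\}$. Given $X_q=k\in\{2j,2j+1\}$, declare $q$ to be \emph{free} with probability
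$$
\frac{\min\{\P(X_q=2j),\P(X_q=2j+1)\}}{\P(X_q=k)},
$$
independently for different $q\in\cP$. Condition on the set of free primes, on their blocks, and on the values $X_q$ at the other primes. The parities of the free $X_q$ are then independent fair coins.

Let $G$ be the number of blocks in $[U,2U]$ which contain exactly two of the $X_q$, both free. Conditionally, different blocks contribute independently to $Y$, and each of these $G$ blocks contributes $1$ or $2$ with equal probability. Hence
$$
|\E e^{ibY}|\leq\E|\cos(b/2)|^G.
$$

We claim that $\E G\gg U$. By \eqref{tv} and \eqref{P2},
$$
\sum_{q\in\cP}d_{TV}\big(X_q,\Pois(L\theta_q)\big)\ll1+\sum_{q\in\cP}\big(q^{-1}+(T/q)^{1/2}\big)\ll L^{2/5}.
$$
The probability that $q$ is not free is at most $2d_{TV}(X_q,X_q+1)$, and the sum of these is also $O(L^{2/5})$, by \eqref{P2}. So, up to $O(L^{2/5})=o(U)$, the mean of $G$ equals the expected number of blocks in $[U,2U]$ which contain exactly two coordinates of $\bZ(L)$. By \eqref{L1}, all but $o(U)$ of these blocks have $1/2\leq\lambda_{2j}+\lambda_{2j+1}\leq5$. The number of coordinates in such a block is a sum of independent indicators, each of mean $O(U^{-1/2})$. By the Poisson approximation it equals $2$ with probability $\gg1$. This proves the claim.

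The data attached to one prime affect $G$ by at most $2$. The bounded differences inequality \cite{McD} therefore gives
$$
\P(G\leq\E G/2)\leq\exp(-cU^2/|\cP|)\ll e^{-T},
$$
and the lemma follows.
\end{proof}

Write $m=m(L)$ and $V=V(L)$.

\begin{lem}\label{local}
For integers $k=m+uV^{1/2}$ with $u^2\leq T$,
$$
\P(Y=k)=\frac{e^{-u^2/2}}{\sqrt{2\pi V}}\left(1+O\Big(\frac{\xi(1+|u|^3)}{U^{1/2}}\Big)\right).
$$
Also $\P(|Y-m|>(TV)^{1/2})\ll e^{-T/2}$.
\end{lem}

\begin{proof}
Put $v=\Var Y$, $w=(k-\E Y)v^{-1/2}$ and $\tau=wv^{-1/2}$. By Lemma \ref{compare},
\begin{equation}\label{change}
w=u+O\big(\xi(1+|u|)U^{-1/2}\big),\qquad v=V\big(1+O(\xi U^{-1/2})\big).
\end{equation}
Thus $w\ll U^{1/6}$ and $U|\tau|^3\ll|w|^3U^{-1/2}\ll1$. We start from
$$
\P(Y=k)=\frac1{2\pi i}\int_{-i\pi}^{i\pi}\E e^{s(Y-k)}ds.
$$
Fix a small $b_0>0$. By Lemma \ref{minor}, the part with $|s|\geq b_0$ is $O(e^{-T})$. Move the remaining segment to the line $\Re s=\tau$. By \eqref{mgf}, the integrand is
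$$
\exp\big(-w^2/2+v(s-\tau)^2/2+O(U|s|^3)\big).
$$
If $b_0$ is small enough, this is $O(e^{-cU})$ on the horizontal sides, and at $s=\tau+ib$ it equals
$$
e^{-w^2/2}\Big(e^{-vb^2/2}+O\big((|w|^3U^{-1/2}+U|b|^3)e^{-vb^2/4}\big)\Big).
$$
Integrating over $|b|\leq b_0$, we obtain
$$
\P(Y=k)=\frac{e^{-w^2/2}}{\sqrt{2\pi v}}\left(1+O\Big(\frac{1+|w|^3}{U^{1/2}}\Big)\right)+O(e^{-T}).
$$
By \eqref{change}, $w^2-u^2\ll\xi(1+u^2)U^{-1/2}\ll1$. Since also $e^{-T}\ll e^{-u^2/2}/U$, the first claim follows.

For $s=\pm(T/V)^{1/2}$, Lemma \ref{compare} and \eqref{mgf} give $\E e^{s(Y-m)}\ll e^{T/2}$. The second claim now follows from Markov's inequality.
\end{proof}

\subsection{Return to the integers}
Average Lemma \ref{local} over the random pair of Lemma \ref{model}, for which $\E\xi\ll1$. For integers $k=m+uV^{1/2}$ with $u^2\leq T$, we get
\begin{equation}\label{llt0}
\P_x\big(h(\phi(n))=k\big)=\frac{e^{-u^2/2}}{\sqrt{2\pi V}}\left(1+O\Big(\frac{1+|u|^3}{U^{1/2}}\Big)\right).
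\end{equation}
The remaining values of $k$ have total probability $O(e^{-T/2})$. By \eqref{crude} and the Cauchy--Schwarz inequality, they contribute negligibly to any fixed moment.

Now sum \eqref{llt0} over $k$ and compare the sums with integrals. The distribution function and each fixed moment of $(h(\phi(n))-m)V^{-1/2}$ differ from their standard normal counterparts by $O(U^{-1/2})$. The first two moments give
\begin{equation}\label{final}
\mu_x=m(L)+O(1),\qquad\sigma_x^2=V(L)+O(U^{1/2}),
\end{equation}
and \eqref{var} follows from Lemma \ref{variance}.

Replacing $(m,V)$ by $(\mu_x,\sigma_x^2)$ amounts to \eqref{change} with $\xi=1$, so it preserves all these estimates. The range $|u|\leq\sigma_x^{1/3}$ is covered because $\sigma_x^2\leq U/6$. This proves \eqref{llt}, the statement about moments, and the upper bound in \eqref{BE}. The lower bound holds because, by \eqref{llt}, the distribution function has a jump of size $\gg1/\sigma_x$. Theorem \ref{th2} is proved.

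Finally, we check \eqref{center}. For $k\leq K$, the count of primes in Lemma \ref{fill}, with $L$ in place of $N$, gives $\sum_qP_k(L\theta_q)\gg L^{1/5}/\ell$. These $k$ therefore contribute $K+o(1)$. For $k>K$, removing the primes outside $\cP$ changes the total by at most $\sum_{q>L^{3/5}}(eL\theta_q/K)^K=o(1)$. So the series in \eqref{center} is $m(L)+o(1)$, and \eqref{final} applies.

\section{Proof of Theorem \ref{th1}}\label{sec5}

By \eqref{final} and Lemma \ref{mean},
\begin{equation}\label{E}
E(x)=\Lambda(L)-\mathcal R+\tO(L^{1/4}),\qquad0\leq\mathcal R\ll\mathcal S.
\end{equation}

\subsection{Upper bounds for the error term}
Let $\Theta$ be as in Lemma \ref{square}. The explicit formula, truncated at height $L$, gives $\pi(w)-\li w\lesssim L^{\Theta/2}$ for $2\leq w\leq L^{1/2}\ell^2$. The weight $\exp(-w^2/(L\log w))$ decreases on $[2,\infty)$, and larger $w$ contribute negligibly to $\Lambda(L)$. Partial summation gives $\Lambda(L)\lesssim L^{\Theta/2}$. By \eqref{E} and Lemma \ref{square},
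$$
E(x)\lesssim L^{\Theta/2}.
$$
This proves the ``if'' part of (ii). The choice \eqref{VK} gives the bound in (i).

To expand $\cM(L)=\int_0^{L/2}(1-e^{-f(u)})\,du$, substitute $u=U(2/w)^{1/2}$. Then
$$
f(u)=w\Big(1+\frac{\log(\ell w/2)}\ell\Big)^{-1}.
$$
The values of $w$ outside $[\ell^{-4},\ell^4]$ contribute $O(U\ell^{-2})$. Taylor's formula in the remaining range gives
$$
\cM(L)=\frac U{\sqrt2}\int_0^\infty\Big(1-e^{-w}-we^{-w}\frac{\log(\ell w/2)}\ell\Big)\frac{dw}{w^{3/2}}+O\Big(\frac{U\log^2\ell}{\ell^2}\Big).
$$
Since $\int_0^\infty(1-e^{-w})w^{-3/2}dw=2\sqrt\pi$ and $\Gamma'(1/2)=-\sqrt\pi(\gamma_0+\log4)$, this is the expansion in (i).

\subsection{The converse}
Suppose that $E(x)\ll_\e L^{\Theta/2+\e}$ for all $\e>0$, but that there is a zero $\rho=\beta+i\gamma$ with $\beta>\Theta$. We may take $\rho$ to be the rightmost zero on its horizontal line. Fix $\alpha$ with $\Theta/2<\alpha<\beta/2$. Since $\mathcal R\geq0$, the relation \eqref{E} shows that
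\begin{equation}\label{onesided}
\Lambda(L)+L^\alpha\geq0\qquad(L\geq L_0).
\end{equation}

Put
$$
G(z)=\sum_q\frac{\log q}{q^z}-\frac{2^{1-z}}{z-1}.
$$
This function is meromorphic in $\Re z>1/2$ and decays exponentially as $\Re z\to\infty$. Its only poles there are simple poles at the zeros of $\zeta$. For $1/2<\Re s<1$, the identities $\int_0^\infty e^{-a/L}L^{-s-1}dL=\Gamma(s)a^{-s}$ and $\int_0^\infty u^{-s}w^{-u}du=\Gamma(1-s)(\log w)^{s-1}$ give
\begin{equation}\label{mellin}
\int_0^\infty\Lambda(L)L^{-s-1}dL=\frac{\Gamma(s)}{\Gamma(1-s)}\int_0^\infty u^{-s}G(2s+u)\,du.
\end{equation}
The right side is holomorphic in the connected open set
$$
\mathcal U=\{s:\alpha<\Re s<1,\ \zeta(2s+u)\neq0\text{ for all }u\geq0\},
$$
which contains the real segment $(\alpha,1)$. On the left side, the integral over $(0,L_0)$ is entire, because $\Lambda(L)\ll e^{-1/L}$ there.

By Landau's theorem \cite[Lemma 15.1]{MV}, the Mellin integral over $[L_0,\infty)$ of the non-negative function \eqref{onesided} is singular at its real abscissa of convergence. That abscissa is therefore at most $\alpha$. So the left side of \eqref{mellin} is holomorphic in $\Re s>\alpha$, and \eqref{mellin} holds throughout $\mathcal U$.

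Now take $s=(\rho+\e)/2\in\mathcal U$ and let $\e\to0^+$. If $\kappa$ is the multiplicity of $\rho$, then $G(\rho+v)+\kappa/v\ll1/(1+v)$ for $v>0$. Hence
$$
\int_0^\infty u^{-s}G(2s+u)\,du=-\kappa\int_0^\infty\frac{u^{-s}\,du}{u+\e}+O(1)=-\frac{\kappa\pi\,\e^{-s}}{\sin\pi s}+O(1).
$$
The right side of \eqref{mellin} is thus unbounded near $s=\rho/2$, where the left side is holomorphic. This contradiction completes the proof of Theorem \ref{th1}.

\begin{thebibliography}{99}

\bibitem{BHJ} A. D. Barbour, L. Holst, S. Janson, \emph{Poisson approximation}, Oxford University Press, 1992.

\bibitem{BCR} F. Bencs, P. Csikv\'ari, G. Regts, \emph{Some applications of Wagner's weighted subgraph counting polynomial}, arXiv:2012.00806.

\bibitem{Erd} P. Erd\H{o}s, \emph{Miscellaneous problems in number theory}, Congr. Numer. 34 (1982), 25--45.

\bibitem{EP} P. Erd\H{o}s, C. Pomerance, \emph{On the normal number of prime factors of $\phi(n)$}, Rocky Mountain J. Math. 15 (1985), 343--352.

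\bibitem{Ford1} K. Ford, \emph{Joint Poisson distribution of prime factors in sets}, Math. Proc. Cambridge Philos. Soc. 173 (2022), 189--200.

\bibitem{Ford2} K. Ford, \emph{Poisson approximation of prime divisors of shifted primes}, arXiv:2408.03803.

\bibitem{GI} M. R. Gabdullin, V. V. Iudelevich, \emph{Distinct exponents in the prime factorization}, arXiv:2609.25341.

\bibitem{AGuo} A. Guo, \emph{Gaussian limits for non-cyclic and elementary abelian Sylow subgroups of the multiplicative group}, arXiv:2611.13753.

\bibitem{YGuo} Y. Guo, \emph{The Waring--Goldbach problem in short intervals under the Generalized Riemann Hypothesis}, arXiv:2609.16048.

\bibitem{HT} R. R. Hall, G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{HJ} H.-K. Hwang, S. Janson, \emph{Local limit theorems for finite and infinite urn models}, Ann. Probab. 36 (2008), 992--1022.

\bibitem{Ing} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. Oxford 8 (1937), 255--266.

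\bibitem{Ivic} A. Ivi\'c, \emph{The Riemann zeta-function}, Wiley, 1985.

\bibitem{LPRS} J. L. Lebowitz, B. Pittel, D. Ruelle, E. R. Speer, \emph{Central limit theorems, Lee--Yang zeros, and graph-counting polynomials}, J. Combin. Theory Ser. A 141 (2016), 147--183.

\bibitem{MT} G. Martin, L. Troupe, \emph{The distribution of the number of subgroups of the multiplicative group}, arXiv:1710.00124.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem{MV} H. L. Montgomery, R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{SV} B. Saffari, R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences. II}, Ann. Inst. Fourier 27 (1977), no. 2, 1--30.

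\bibitem{Sanna} C. Sanna, \emph{On the number of distinct exponents in the prime factorization of an integer}, Proc. Indian Acad. Sci. Math. Sci. 130 (2020).

\bibitem{Wagner} D. G. Wagner, \emph{Enumeration of spanning subgraphs with degree constraints}, arXiv:math/0412059.

\end{thebibliography}

\end{document}
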